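\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\ego}[1]{\mathbb{#1}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\newenvironment{clmproof}[1]
 {\par\noindent{\it Proof of Claim~\ref{#1}.}\ }
 {\hfill$\diamond$\par\medskip}
\let\phi=\varphi

\begin{document}

\title{Full versus strong dualizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every dualizable finite algebra in a residually small
congruence modular variety is strongly dualizable. In particular, a finite
group is strongly dualizable exactly when its Sylow subgroups are abelian.
We also show that modularity cannot be omitted, by constructing a six-element
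algebra that is fully dualizable but not strongly dualizable. This settles the
question of whether full and strong dualizability are equivalent.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A natural duality represents each member of the quasivariety generated by a
finite algebra $\al A$ as an algebra of continuous structure preserving maps
into an \emph{alter ego} of $\al A$. Such representations come in three
strengths. The algebra $\al A$ is \emph{dualizable} if one exists. It is
\emph{fully dualizable} if the representation can be chosen to be a dual
equivalence with the whole category of topological structures generated by
the alter ego. It is \emph{strongly dualizable} if, in addition, the alter ego
can be chosen to be injective in that category. Hyndman and
Willard~\cite{hyndman-willard} showed that the first two properties differ.

The relationship between the last two is the subject of the Full versus Strong
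Problem, which goes back to Davey and Werner~\cite{davey-werner}. One form of
the problem concerns individual dualities. It was solved by Clark, Davey and
Willard~\cite{cdw}, who found a full duality that is not strong. Their algebra
is quasiprimal, however, so it has another duality that is strong. The other
form concerns algebras:
\begin{quote}
\emph{Is every fully dualizable finite algebra strongly dualizable?}
\end{quote}
We refer to \cite{dhw} for background, and to \cite[Problem~5.4]{haviar},
where the question is posed class by class. The answer is positive for
algebras with a near unanimity term~\cite{quest}, for abelian algebras in
congruence modular varieties~\cite{bgs}, and for three-element unary
algebras~\cite{pitkethly-davey}. To our knowledge the question has remained
open in general, and also for finite groups.

We give a positive answer for a class that contains the first two classes just
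mentioned, as well as all dualizable groups.

\begin{thm}\label{thm-main}
Let $\al A$ be a finite algebra in a residually small congruence modular
variety. If $\al A$ is dualizable, then $\al A$ is strongly dualizable.
In fact, there is an integer $k$ such that every dualizing alter ego of
$\al A$ yields a strong duality once the algebraic operations of arity at most
$k$ are added to it.
\end{thm}

Without modularity the answer is negative.

\begin{thm}\label{thm-example}
There is a six-element algebra that is fully dualized by an alter ego of
finite type, but is not strongly dualizable. It has finitely many operations
and generates a residually small variety.
\end{thm}

The method behind Theorem~\ref{thm-main} comes from the work of Kearnes and
Szendrei~\cite{ks} on dualizability. They replace a relation of large arity by
one that has an abelian congruence of bounded index. On the classes of this
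congruence the relation is a linear equation whose coefficients come from a
fixed finite set. Coordinates with equal coefficients can therefore be added
together, which shortens the equation. We apply this compression to
homomorphisms instead of relations. A limit of arbitrarily long sums of
homomorphisms becomes a limit of sums of bounded length, and by compactness it
is itself such a sum. For abelian algebras a related compression was used by
Bentz, Gillibert and Sequeira~\cite{bgs}.

Two difficulties arise when $\al A$ is not abelian. The partial sums must
factor through bounded members of the quasivariety. In \cite{ks} this is
arranged by a hypothesis, the split centralizer condition, whereas we obtain
what we need from dualizability itself. Also, the homomorphisms to be added
must still separate points after a commutator has been factored out. This is
where residual smallness is used.

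Section~\ref{prelim} contains background material.
Sections~\ref{sections} and~\ref{commutators} deal with the two difficulties,
and Section~\ref{main-proof} completes the proof of Theorem~\ref{thm-main}.
Theorem~\ref{thm-example} is proved in Section~\ref{example}, which depends
only on Section~\ref{prelim}. In Section~\ref{appl} we combine
Theorem~\ref{thm-main} with the results of \cite{ks}. This recovers the strong
dualizability of
\begin{enumerate}
\item[(1)] finite algebras with a near unanimity term~\cite{quest},
\item[(2)] finite abelian algebras in congruence modular varieties~\cite{bgs},
and
\item[(3)] finite groups with cyclic Sylow subgroups~\cite{qs-strong}.
\end{enumerate}
It also shows that
\begin{enumerate}
\item[(4)] a finite group is strongly dualizable if and only if its Sylow
subgroups are abelian, and
\item[(5)] every finite ring in a residually small variety is strongly
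dualizable.
\end{enumerate}
We do not decide whether residual smallness can be omitted from
Theorem~\ref{thm-main}.

\section{Preliminaries}\label{prelim}

Throughout, $\al A$ is a finite algebra and $\var Q=\mathsf{ISP}(\al A)$ is the
quasivariety it generates. Thus $\al B\in\var Q$ if and only if the
homomorphisms $\al B\to\al A$ separate the points of $\al B$. The least and
greatest congruences of an algebra are written $0$ and $1$, and the
\emph{index} of a congruence is the number of its classes. An empty
intersection of congruences is $1$. For finite $\al C$ we give
$\Hom(\al B,\al C)$ the topology of pointwise convergence, in which it is a
closed subset of the compact space $C^B$.

\subsection{The Commutator and Abelian Congruences}

Our reference for the commutator in congruence modular varieties is
\cite{fm}. It is symmetric and monotone, distributes over joins, and satisfies
$[\alpha,\beta]\le\alpha\wedge\beta$. In a quotient algebra it is given by
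\[
[(\alpha\vee\eta)/\eta,(\beta\vee\eta)/\eta]=([\alpha,\beta]\vee\eta)/\eta.
\]
A congruence $\alpha$ is \emph{abelian} if $[\alpha,\alpha]=0$. Abelian
congruences restrict to abelian congruences on subalgebras. Consequently, if a
homomorphism $f$ maps all pairs of $\alpha$ into an abelian congruence of its
codomain, then
\begin{equation}\label{eq-abelian-image}
[\alpha,\alpha]\le\ker f.
\end{equation}

\begin{thm}[From {\cite[Theorem~10.14]{fm}}]\label{thm-C1}
The congruences of every algebra in a residually small congruence modular
variety satisfy
\begin{equation}
[\beta\wedge\alpha,\alpha]=\beta\wedge[\alpha,\alpha].\tag{C1}
\end{equation}
\end{thm}

\begin{thm}[From {\cite[Chapter~5]{fm}}]\label{thm-affine}
Every congruence modular variety has a ternary term $d$ such that the following
hold whenever $\alpha$ is an abelian congruence of an algebra $\al B$ in the
variety.
\begin{enumerate}
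\item[{\rm(1)}] For each $o\in B$ the class $o/\alpha$ is an abelian group with
zero $o$, in which $d(u,v,w)=u-v+w$.
\item[{\rm(2)}] The set of triples of $\alpha$-related elements is a subalgebra
of $\al B^3$ on which $d$ is a homomorphism. Hence each term operation $t$
restricts to a group homomorphism
\[
(o_1/\alpha)\times\dots\times(o_r/\alpha)\to t(o_1,\dots,o_r)/\alpha.
\]
\end{enumerate}
\end{thm}

We also need a special case of Gumm's Shifting Lemma~\cite{gumm}.

\begin{lm}\label{lm-shift}
Let $\beta_1,\beta_2,\kappa$ be congruences of a congruence modular algebra,
with $\beta_1\wedge\beta_2=0$. Suppose that $(u,v),(u',v')\in\beta_1$ and
$(u,u'),(v,v')\in\beta_2$. If $(u,v)\in\kappa$, then $(u',v')\in\kappa$.
\end{lm}

\begin{proof}
The pair $(u',v')$ lies in $\beta_1\wedge(\beta_2\vee(\beta_1\wedge\kappa))$,
which equals $\beta_1\wedge\kappa$ by modularity.
\end{proof}

\subsection{Full and Strong Dualities}

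We follow \cite[Chapters~2 and~3]{clark-davey}. A \emph{compatible relation} of
$\al A$ is a subalgebra of a finite power of $\al A$. An $n$-ary
\emph{algebraic operation} is a homomorphism from a subalgebra of $\al A^n$ to
$\al A$. Such operations may be partial, and $n=0$ is allowed. An \emph{alter
ego} $\ego A$ is the discrete space $A$ equipped with some compatible relations
and algebraic operations. It has \emph{finite type} if there are finitely many
of these. For $1\le k\le\omega$ let $\ego A_k$ be the alter ego that carries
all compatible relations and algebraic operations of finite arity at most $k$.

For $\al B\in\var Q$ the set $\Hom(\al B,\al A)$ is a closed substructure of
$\ego A^B$. The maps $x\mapsto x(b)$ $(b\in B)$ on this set are called
\emph{evaluations}. The alter ego $\ego A$ yields
\begin{itemize}
\item a \emph{duality} if, for all $\al B\in\var Q$, every continuous structure
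preserving map $\Hom(\al B,\al A)\to\ego A$ is an evaluation;
\item a \emph{full duality} if it yields a duality, and every closed
substructure of a power $\ego A^S$ $(S\ne\emptyset)$ is isomorphic to
$\Hom(\al B,\al A)$ for some $\al B\in\var Q$;
\item a \emph{strong duality} if it yields a duality, and every closed
substructure of a power $\ego A^S$ $(S\ne\emptyset)$ is term-closed.
\end{itemize}
Here $Y\subseteq A^S$ is \emph{term-closed} if for every $y\in A^S\setminus Y$
there are two $S$-ary term functions that agree on $Y$ but not at $y$. These
definitions are equivalent to the descriptions in the Introduction; in
particular, strong dualities are full. A dualizing alter ego remains dualizing
when structure is added to it.

Call $\phi\colon\Hom(\al B,\al A)\to A$ a \emph{$k$-local evaluation} if on
each finite set of at most $k$ points it agrees with some evaluation.
Homomorphisms $x_1,\dots,x_n$ satisfy a compatible relation exactly when the
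relation contains the image of $\al B$ under $(x_1,\dots,x_n)$. So the
$k$-local evaluations are the maps that preserve all compatible relations of
arity at most $k$. An $\omega$-local evaluation also preserves the graphs of
all algebraic operations. This gives the following standard criterion.

\begin{lm}\label{lm-local}
If for all $\al B\in\var Q$ every continuous $k$-local evaluation on
$\Hom(\al B,\al A)$ is an evaluation, then $\ego A_k$ yields a duality.
Conversely, if $\al A$ is dualizable, then for all $\al B\in\var Q$ every
continuous $\omega$-local evaluation on $\Hom(\al B,\al A)$ is an evaluation.
\end{lm}

Let $X\subseteq\Hom(\al B,\al A)$. A congruence of $\al B$ will be called
\emph{$n$-open} (relative to $X$) if it contains the intersection of the
kernels of finitely many, and at most $n$, members of $X$. We call $X$ a
\emph{$k$-family on $\al B$} if
\begin{enumerate}
\item[(i)] $X$ is topologically closed,
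\item[(ii)] $X$ separates the points of $\al B$, and
\item[(iii)] every homomorphism $\al B\to\al A$ with $k$-open kernel belongs to
$X$.
\end{enumerate}
A homomorphism $h\colon\al B\to\al A$ satisfies $\ker h\ge\bigcap_{i=1}^n\ker x_i$
if and only if $h=g(x_1,\dots,x_n)$ for an algebraic operation $g$. So (iii)
says that $X$ is closed under the operations of $\ego A_k$. Reformulations like
the next lemma underlie the strong duality criteria of \cite{willard,lmw}.

\begin{lm}\label{lm-family}
Let $1\le k\le\omega$.
\begin{enumerate}
\item[{\rm(1)}] Suppose that $\ego A$ carries all operations of $\ego A_k$.
Then every closed substructure $Y$ of a power $\ego A^S$ is isomorphic to a
$k$-family $X$ on some $\al B\in\var Q$, in such a way that $Y$ is term-closed
if $X=\Hom(\al B,\al A)$.
\item[{\rm(2)}] If some $\al B\in\var Q$ has an $\omega$-family other than
$\Hom(\al B,\al A)$, then $\al A$ is not strongly dualizable.
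\end{enumerate}
\end{lm}

\begin{proof}
For (1), let $\al F$ be the algebra of $S$-ary term functions of $\al A$. For
$y\in A^S$ define $\hat y\colon\al F\to\al A$ by $\hat y(t)=t(y)$. Then
$y\mapsto\hat y$ is an isomorphism of $\ego A^S$ onto $\Hom(\al F,\al A)$. Put
$\vartheta=\bigcap_{y\in Y}\ker\hat y$ and $\al B=\al F/\vartheta$. We identify
$\Hom(\al B,\al A)$ with the substructure of $\Hom(\al F,\al A)$ consisting of
the maps whose kernels contain $\vartheta$. Then $X=\{\hat y:y\in Y\}$ is a
$k$-family on $\al B$. The equality $X=\Hom(\al B,\al A)$ says that $Y$
contains every $y$ with $\vartheta\le\ker\hat y$, that is, that $Y$ is
term-closed.

For (2), an $\omega$-family $X$ on $\al B$ is a closed substructure of
$\ego A^B$ for every alter ego $\ego A$. Suppose that the term functions given
by $s(b_1,\dots,b_r)$ and $t(b_1,\dots,b_r)$ agree on $X$. Since $X$ separates
points, these two expressions have the same value in $\al B$, so the term
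functions agree on all of $\Hom(\al B,\al A)$. Hence $X$ is not term-closed
unless $X=\Hom(\al B,\al A)$.
\end{proof}

\section{Abelian Sections of Dualizable Algebras}\label{sections}

An abelian quotient of a member of $\var Q$ need not lie in $\var Q$. This is
an obstacle to adding homomorphisms, because a sum is useful to us only if it
can be recovered from homomorphisms into $\al A$. In this section we show that,
when $\al A$ is dualizable, a suitable fiber product does lie in $\var Q$.

The proof uses the ghost element method (see \cite{dilm}). The algebra that
carries the ghost is the solution set of one infinitely long linear equation
with equal coefficients. As in \cite[Section~5]{ks}, we exploit the fact that a
block of equal coordinates cancels when its size is a multiple of the exponent.

\begin{thm}\label{thm-fiber}
Let $\al A$ be a dualizable finite algebra in a congruence modular variety. Let
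$\al C\in\var Q$ be finite, let $\alpha\in\Con(\al C)$, and put
$\gamma=[\alpha,\alpha]$. Then the subalgebra $\al K$ of
$\al C\times\al C/\gamma$ with universe
\[
K=\{(c,c'/\gamma):(c,c')\in\alpha\}
\]
belongs to $\var Q$.
\end{thm}

\begin{proof}
Let $\al P\le\al C^2$ have universe $\alpha$, and let $\rho$ and $\rho'$ be the
kernels of its first and second projections.

\begin{clm}\label{clm-kernel}
The kernel of the map $\al P\to\al K$, $(c,c')\mapsto(c,c'/\gamma)$, is
$[\rho,\rho]$.
\end{clm}

\begin{clmproof}{clm-kernel}
Let $\alpha'$ and $\gamma'$ be the preimages of $\alpha$ and $\gamma$ under the
second projection. If $c,c',c'',c'''$ are $\alpha$-related, then
\[
(c,c')\mathrel{\rho'}(c',c')\mathrel{\rho}(c',c'')\mathrel{\rho'}(c''',c'').
\]
Thus $\rho\vee\rho'=\alpha'$, and computing the commutator modulo $\rho'$ gives
$[\rho,\rho]\vee\rho'=\gamma'$. The kernel in question is $\rho\wedge\gamma'$.
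By modularity this is $[\rho,\rho]\vee(\rho\wedge\rho')=[\rho,\rho]$.
\end{clmproof}

Call a homomorphism $\al P\to\al A$ \emph{linear} if its kernel contains
$[\rho,\rho]$. We must show that linear homomorphisms separate any two elements
of $\al P$ that have different images in $\al K$. If the first coordinates
differ, this follows from $\al C\in\var Q$. So suppose, toward a contradiction,
that $(c,a),(c,b)\in P$, that $(a,b)\notin\gamma$, and that no linear
homomorphism separates $(c,a)$ from $(c,b)$. Lemma~\ref{lm-shift}, applied to
$\rho$ and $\rho'$, shows that
\begin{equation}\label{eq-linear}
y(a,a)=y(a,b)\quad\text{for every linear }y.
\end{equation}

Let $D$ be the set of all $f\in C^\omega$ such that
\begin{itemize}
\item $f$ is eventually constant, say with value $o$,
\item $(f(i),o)\in\alpha$ for all $i$, and
\item $\sum_{i}f(i)/\gamma$ is zero in the group with zero element $o/\gamma$
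that is carried by the $\alpha/\gamma$-class of $o/\gamma$.
\end{itemize}
The sum has only finitely many nonzero terms. By Theorem~\ref{thm-affine}(2),
$D$ is the universe of a subalgebra $\al D$ of $\al C^\omega$. In particular,
$\al D\in\var Q$.

Put $e=|C|!$, so that $e\ge2$ and $e$ annihilates each of the groups above. For
an $e$-element set $I\subseteq\omega$ and $(u,v)\in P$, let $\iota_I(u,v)$ be
the sequence with value $v$ on $I$ and value $u$ elsewhere. Then $\iota_I$ is a
homomorphism $\al P\to\al D$. Write $g_I=\iota_I(a,b)$, and let $g_\emptyset$
be the constant sequence $a$. Finally, put $h=|\Hom(\al P,\al A)|$.

\begin{clm}\label{clm-exceptional}
For each $x\in\Hom(\al D,\al A)$ there is a set $Z_x\subseteq\omega$ with
$|Z_x|\le eh$ such that $x(g_I)=x(g_\emptyset)$ for every $e$-element set $I$
disjoint from $Z_x$.
\end{clm}

\begin{clmproof}{clm-exceptional}
We first show that if $I$ and $J$ are disjoint $e$-element sets with
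$x\iota_I=x\iota_J$, then this homomorphism is linear. Let $\al P_3\le\al C^3$
consist of all triples of $\alpha$-related elements. Send $(u,v,w)\in P_3$ to
the sequence with value $v$ on $I$, value $w$ on $J$, and value $u$ elsewhere.
This sequence lies in $D$. Composing with $x$ gives a homomorphism $y$ from
$\al P_3$ onto a subalgebra $\al A'$ of $\al A$.

Let $\rho_1$ be the congruence of $\al P_3$ that relates triples differing at
most in the second coordinate. Define $\rho_2$ in the same way for the third
coordinate. Then $[\rho_1,\rho_2]\le\rho_1\wedge\rho_2=0$. Hence the congruences
$\bar\rho_1,\bar\rho_2$ of $\al A'$ generated by their images satisfy
$[\bar\rho_1,\bar\rho_2]=0$, and so $\bar\rho_1\wedge\bar\rho_2$ is abelian.
Since
\[
x\iota_I(u,v)=y(u,v,u)=y(u,u,v),
\]
the homomorphism $x\iota_I$ maps $\rho$ into $\bar\rho_1\wedge\bar\rho_2$. By
\eqref{eq-abelian-image} it is linear.

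It follows that a collection of pairwise disjoint $e$-element sets $I$ for
which $x\iota_I$ is not linear has at most $h$ members. Let $Z_x$ be the union
of a maximal such collection. If $I$ is disjoint from $Z_x$, then $x\iota_I$ is
linear, and \eqref{eq-linear} gives $x(g_I)=x(g_\emptyset)$.
\end{clmproof}

\begin{clm}\label{clm-ghost}
If $J$ and $J'$ are $(e-1)$-element sets disjoint from $Z_x\cup\{0\}$, then
$x(g_{J\cup\{0\}})=x(g_{J'\cup\{0\}})$.
\end{clm}

\begin{clmproof}{clm-ghost}
Choose $i\notin Z_x\cup J\cup J'\cup\{0\}$. By Claim~\ref{clm-exceptional},
$x(g_{J\cup\{i\}})=x(g_{J'\cup\{i\}})$. Let $\beta_1$ and $\beta_2$ be the
congruences of $\al D$ that relate sequences agreeing outside $J\cup J'$ and
outside $\{0,i\}$, respectively. They intersect to $0$. Now apply
Lemma~\ref{lm-shift} with $\kappa=\ker x$ to the pairs
$(g_{J\cup\{i\}},g_{J'\cup\{i\}})$ and $(g_{J\cup\{0\}},g_{J'\cup\{0\}})$.
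\end{clmproof}

Let $\phi(x)$ be the common value in Claim~\ref{clm-ghost}. One set $J$ serves
for any finitely many $x$, so $\phi$ is an $\omega$-local evaluation. To see
that $\phi$ is continuous, fix $2eh+1$ pairwise disjoint $(e-1)$-element sets
$J_\ell$ that avoid $0$. At most $eh$ of them meet $Z_x$. Therefore $\phi(x)$ is
the value taken by a majority of the elements $x(g_{J_\ell\cup\{0\}})$, and so
it depends on only finitely many values of $x$.

By Lemma~\ref{lm-local}, $\phi$ is evaluation at some $f\in D$. Let
$y\in\Hom(\al C,\al A)$, and let $x$ be the $i$-th projection followed by $y$.
Choosing $J$ to avoid $i$ as well, we see that $\phi(x)=y(b)$ if $i=0$, and
$\phi(x)=y(a)$ otherwise. The maps $y$ separate the points of $\al C$, so
$f=(b,a,a,\dots)$. This sequence is not in $D$, because $(a,b)\notin\gamma$.
We have reached the desired contradiction.
\end{proof}

\section{Compactness and the Commutator}\label{commutators}

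In this section $\al A$ lies in a congruence modular variety,
$\al B\in\var Q$ is nontrivial, and $X$ is a closed subset of
$\Hom(\al B,\al A)$ that separates points. We use the compactness of $X$ to
reduce two statements about its kernels to calculations with finitely many
congruences.

\begin{lm}\label{lm-cover}
For each $x\in X$ let $\beta_x\le\ker x$ be a finitely generated congruence of
$\al B$. Then finitely many of the $\beta_x$ intersect to $0$.
\end{lm}

\begin{proof}
The set $\{x'\in X:\beta_x\le\ker x'\}$ is an open neighborhood of $x$.
Finitely many of these sets cover $X$. The intersection of the corresponding
congruences lies below the kernel of every member of $X$, so it is $0$.
\end{proof}

The first consequence is a version of J\'onsson's Lemma.

\begin{lm}\label{lm-nonabelian}
Let $\delta\in\Con(\al B)$ be completely meet irreducible with upper cover
$\theta$. If $[\theta,\theta]\not\le\delta$, then $\ker x\le\delta$ for some
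$x\in X$.
\end{lm}

\begin{proof}
If $\beta,\beta'\not\le\delta$, then
\[
[\theta,\theta]\le[\beta\vee\delta,\beta'\vee\delta]
\le(\beta\wedge\beta')\vee\delta,
\]
so $\beta\wedge\beta'\not\le\delta$. Suppose that the conclusion fails. Then we
can choose principal congruences $\beta_x\le\ker x$ with
$\beta_x\not\le\delta$. No finite intersection of them lies below $\delta$,
which contradicts Lemma~\ref{lm-cover}.
\end{proof}

The second consequence says that, under (C1), membership in $[\alpha,\alpha]$
can be tested at one point of $X$ at a time.

\begin{lm}\label{lm-pointwise}
Assume that {\rm(C1)} holds in $\Con(\al B)$. Let $\alpha\in\Con(\al B)$ and
$\gamma=[\alpha,\alpha]$. Then
\[
\bigcap_{x\in X}\bigl(\gamma\vee(\alpha\wedge\ker x)\bigr)=\gamma.
\]
\end{lm}

\begin{proof}
Let $\beta,\beta'\le\alpha$. By (C1) we have
$\gamma\wedge\beta=[\beta,\alpha]$, and similarly for $\beta'$ and
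$\beta\vee\beta'$. The commutator distributes over joins, so
$\gamma\wedge(\beta\vee\beta')=(\gamma\wedge\beta)\vee(\gamma\wedge\beta')$.
Using this and modularity we get
\begin{align*}
\beta\wedge(\gamma\vee\beta')
&=\beta\wedge(\beta\vee\beta')\wedge(\gamma\vee\beta')
 =\beta\wedge\bigl(\beta'\vee(\gamma\wedge(\beta\vee\beta'))\bigr)\\
&=\beta\wedge\bigl(\beta'\vee(\gamma\wedge\beta)\bigr)
 =(\beta\wedge\beta')\vee(\gamma\wedge\beta).
\end{align*}
One more use of modularity gives
\begin{equation}\label{eq-distributive}
(\gamma\vee\beta)\wedge(\gamma\vee\beta')
=\gamma\vee\bigl(\beta\wedge(\gamma\vee\beta')\bigr)
=\gamma\vee(\beta\wedge\beta').
\end{equation}

Now let $(a,b)$ belong to the intersection in the statement. For each $x\in X$
choose a finitely generated congruence $\beta_x\le\alpha\wedge\ker x$ with
$(a,b)\in\gamma\vee\beta_x$. By Lemma~\ref{lm-cover}, finitely many of the
$\beta_x$ intersect to $0$. Repeated use of \eqref{eq-distributive} yields
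$(a,b)\in\gamma$. The reverse inclusion is clear.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{main-proof}

Here $\al A$ is a dualizable finite algebra, and the variety $\var V$ that it
generates is congruence modular and residually small. Let $d$ be the term from
Theorem~\ref{thm-affine}. By Lemma~\ref{lm-family}(1), it is enough to find an
integer $k$ such that the only $k$-family on any $\al B\in\var Q$ is
$\Hom(\al B,\al A)$.

For integers $n\ge0$ and $s\ge1$ we define the following constants.
\begin{itemize}
\item Let $w=|A|^{n+1}$ and $m=w^4$.
\item Let $t$ be $w^w$ times the number of isomorphism types of algebras of
size at most $w$ in $\var V$. This number is finite, since each such algebra is
a quotient of the finite free algebra on $w$ generators.
\item Let $N(n,s)=3mstw^3+n+2$.
\end{itemize}

\begin{lm}\label{lm-main}
Let $N=N(n,s)$, and let $X$ be an $N$-family on $\al B\in\var Q$. Let $\alpha$
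be the intersection of the kernels of at most $n$ members of $X$. If
$\delta\in\Con(\al B)$ has index at most $s$ and $[\alpha,\alpha]\le\delta$,
then $\delta$ is $N$-open.
\end{lm}

\begin{proof}
We may assume that $\al B$ is nontrivial. Put $\gamma=[\alpha,\alpha]$ and
$\al U=\al B/\alpha$, and let $q\colon\al B\to\al U$ be the natural map.

\begin{clm}\label{clm-H}
There are $r\le t$ algebras $\al E_1,\dots,\al E_r\in\var V$ of size at most
$w$, surjective homomorphisms $q_j\colon\al E_j\to\al U$ with abelian kernels,
and nonempty sets
\[
H_j\subseteq\{f\in\Hom(\al B,\al E_j):q_jf=q\}
\]
such that
\begin{enumerate}
\item[{\rm(1)}] each $H_j$ is topologically closed and is closed under the
pointwise application of $d$,
\item[{\rm(2)}] the kernel of each $f\in H_j$ is $m$-open and contains
$\gamma$, and
\item[{\rm(3)}] the kernels of the members of $H_1\cup\dots\cup H_r$ intersect
to $\gamma$.
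\end{enumerate}
\end{clm}

\begin{clmproof}{clm-H}
For $x\in X$ put $\eta_x=\alpha\wedge\ker x$ and $\zeta_x=\gamma\vee\eta_x$.
The algebra $\al B/\eta_x$ lies in $\var Q$ and has at most $w$ elements. Its
quotient $\al B/\zeta_x$ maps naturally onto $\al U$, with abelian kernel. Up to
isomorphisms that commute with the maps to $\al U$, there are at most $t$ such
quotients. Let $x_1,\dots,x_r\in X$ represent all of them. Put
\[
\al C_j=\al B/\eta_{x_j},\qquad\al E_j=\al B/\zeta_{x_j},
\]
and let $\pi_j\colon\al B\to\al C_j$ and $q_j\colon\al E_j\to\al U$ be the
natural maps.

Let $\al K_j\le\al C_j\times\al E_j$ consist of the pairs whose two components
have the same image in $\al U$. The commutator of $\alpha/\eta_{x_j}$ with
itself is $\zeta_{x_j}/\eta_{x_j}$, so Theorem~\ref{thm-fiber} shows that
$\al K_j\in\var Q$. As $|K_j|\le w^2$, some set $Y_j$ of at most $m$
homomorphisms $\al K_j\to\al A$ separates the points of $\al K_j$. Every
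homomorphism $f\colon\al B\to\al E_j$ with $q_jf=q$ gives a homomorphism
$(\pi_j,f)\colon\al B\to\al K_j$. Let $H_j$ be the set of those $f$ for which
\[
y\circ(\pi_j,f)\in X\quad\text{for all }y\in Y_j.
\]

The set $H_j$ is closed because $X$ is closed. If $f\in H_j$, then
$\ker(\pi_j,f)$ is $m$-open, and hence so is $\ker f$. Also $\gamma\le\ker f$ by
\eqref{eq-abelian-image}. This proves (2). In the other direction, since $X$ is
an $N$-family,
\begin{equation}\label{eq-into-H}
\text{if $q_jf=q$ and $\ker(\pi_j,f)$ is $N$-open, then $f\in H_j$.}
\end{equation}

Let $f_1,f_2,f_3\in H_j$. For each $b\in B$ the elements $f_i(b)$ lie in one
class of the abelian congruence $\ker q_j$. By Theorem~\ref{thm-affine},
$f=d(f_1,f_2,f_3)$ is a homomorphism with $q_jf=q$. The kernel of $(\pi_j,f)$
is $3m$-open, so $f\in H_j$ by \eqref{eq-into-H}. This proves (1).

Finally, let $x\in X$. By the choice of $x_1,\dots,x_r$, for some $j$ there is a
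homomorphism $f\colon\al B\to\al E_j$ with $q_jf=q$ and $\ker f=\zeta_x$. The
kernel of $(\pi_j,f)$ contains $\alpha\wedge\ker x_j\wedge\ker x$, so it is
$(n+2)$-open. Thus $f\in H_j$. In particular each $H_j$ is nonempty, and (3)
follows from Theorem~\ref{thm-C1} and Lemma~\ref{lm-pointwise}.
\end{clmproof}

The next claim carries out the compression described in the Introduction.

\begin{clm}\label{clm-compress}
For each $o\in B$ there is a set of at most $stw^2$ members of
$H_1\cup\dots\cup H_r$ such that any two elements of $o/\alpha$ that are
identified by all of them are $\delta$-related.
\end{clm}

\begin{clmproof}{clm-compress}
Let $G$ be the abelian group carried by the $\alpha/\gamma$-class of
$o/\gamma$, with zero $o/\gamma$. Let $G_j$ be the abelian group carried by
$q_j^{-1}(q(o))$, with any choice of zero. Every $f\in H_j$ preserves $d$, so it
induces a group homomorphism
\[
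\bar f\colon G\to G_j,\qquad b/\gamma\mapsto f(b)-f(o).
\]
By Claim~\ref{clm-H}(1), the set $L_j=\{\bar f:f\in H_j\}$ is compact and is
closed under $u-v+v'$. It is therefore a coset of a subgroup of $\Hom(G,G_j)$.
This group is annihilated by $|G_j|$, and $|G_j|\le w$. Consequently the
subgroup $\langle L_j\rangle$ generated by $L_j$ consists of the sums of at most
$w$ members of $L_j$, and it is compact.

Write $\widehat G=\Hom(G,\mathbb R/\mathbb Z)$ for the compact character group
of the discrete group $G$, and similarly for $G_j$. Consider
\[
\Lambda=\sum_{j=1}^r\ \sum_{\chi\in\widehat G_j}\chi\circ\langle L_j\rangle
\ \subseteq\ \widehat G.
\]
This is a sum of finitely many compact subgroups, so it is a closed subgroup.
By Claim~\ref{clm-H}(3), no nonzero element of $G$ is annihilated by all
members of $\Lambda$. Pontryagin duality now gives $\Lambda=\widehat G$. Thus
every character of $G$ is a sum of at most $tw^2$ characters of the form
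$\chi\circ\bar f$.

The equivalence relation that $\delta$ induces on $G$ is compatible with $d$.
Its classes are therefore the cosets of a subgroup $G'$ of index at most $s$.
Write $G'$ as the intersection of the kernels of at most $s$ characters, and
express each of them as in the preceding paragraph. At most $stw^2$
homomorphisms $f$ occur. If they all identify $b,b'\in o/\alpha$, then
$b/\gamma-b'/\gamma\in G'$, so $(b,b')\in\delta$.
\end{clmproof}

Apply Claim~\ref{clm-compress} to one element from each of the at most $w$
classes of $\alpha$. We find that $\delta$ contains the intersection of $\alpha$
with at most $stw^3$ congruences, each of which is $m$-open. Hence $\delta$ is
$N$-open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $n_1=0$ and, for $s\ge2$,
\[
n_s=\max\bigl(2n_{s-1},\,N(n_{s-1},s)\bigr).
\]
Let $k=\max(1,n_{|A|})$, and let $X$ be a $k$-family on $\al B\in\var Q$. We
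prove by induction on $s\le|A|$ that every congruence $\delta$ of $\al B$ of
index at most $s$ is $n_s$-open.

The congruence $1$ is $0$-open, so let $s\ge2$ and $\delta\ne1$. Every
congruence strictly above $\delta$ has index at most $s-1$, and is therefore
$n_{s-1}$-open. If $\delta$ is the intersection of two such congruences, then it
is $2n_{s-1}$-open. Otherwise, since there are only finitely many congruences
above $\delta$, it is completely meet irreducible. Let $\theta$ be its upper
cover. If $[\theta,\theta]\not\le\delta$, then $\delta$ is $1$-open by
Lemma~\ref{lm-nonabelian}. If $[\theta,\theta]\le\delta$, choose an intersection
$\alpha\le\theta$ of at most $n_{s-1}$ kernels of members of $X$. Then
$[\alpha,\alpha]\le\delta$, so $\delta$ is $N(n_{s-1},s)$-open by
Lemma~\ref{lm-main}. This completes the induction.

In particular, every homomorphism $\al B\to\al A$ has $k$-open kernel, so
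$X=\Hom(\al B,\al A)$. Now take any dualizing alter ego and add to it the
algebraic operations of arity at most $k$. The result still yields a duality,
and by Lemma~\ref{lm-family}(1) the duality is strong.
\end{proof}

\section{Proof of Theorem~\ref{thm-example}}\label{example}

The proof of Theorem~\ref{thm-main} shows that a family cannot omit any
homomorphism. We now construct an algebra for which a family can omit
homomorphisms, but only in one way. The omitted homomorphisms are exactly those
that cease to exist when a fixed point of an involution is adjoined. The family
is then the dual of the enlarged algebra, so fullness is preserved.

Define $z\colon\{-1,0,1\}\to\mathbb Z_2$ by $z(0)=1$ and $z(\pm1)=0$. Let
$\al M$ have universe $\{-1,0,1\}\times\mathbb Z_2$ and the operations
\begin{gather*}
(s,u)*(t,v)=(s,v),\quad(s,u)+(t,v)=(s,u+v),\quad(s,u)\cdot(t,v)=(s,uv),\\
(s,u)'=(-s,u),\qquad(s,u)^\sharp=(s,z(s)).
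\end{gather*}
We apply the notions of Section~\ref{prelim} with $\al M$ in place of $\al A$.

Because of the operation $*$, the subalgebras of $\al M^S$ are the sets
$B=T\times R$ such that
\begin{itemize}
\item $T$ is a nonempty subset of $\{-1,0,1\}^S$ with $T=-T$,
\item $R$ is a subring of $\mathbb Z_2^S$, not necessarily with unit, and
\item $z(t)\in R$ for all $t\in T$, where $z$ is applied coordinatewise.
\end{itemize}
For the same reason, the homomorphisms $\al B\to\al M$ are the product maps
$(\sigma,p)$ in which $\sigma\colon T\to\{-1,0,1\}$ is odd (that is,
$\sigma(-t)=-\sigma(t)$), the map $p\colon R\to\mathbb Z_2$ is a ring
homomorphism, and
\begin{equation}\label{eq-hom}
\sigma(t)=0\iff p(z(t))=1\qquad(t\in T).
\end{equation}
The zero map is allowed as $p$. A homomorphism of the form $(\sigma,0)$ is given
by an odd map $T\to\{-1,1\}$. So one exists if and only if $T$ has no element
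with $t=-t$.

Let $\widehat R$ be the Boolean space of all ring homomorphisms
$R\to\mathbb Z_2$. By Stone duality, the maps $p\mapsto p(u)$ $(u\in R)$ are
exactly the continuous maps $\widehat R\to\mathbb Z_2$ that vanish at $0$.
Continuous $\mathbb Z_2$-valued maps extend from closed subsets of a Boolean
space, so we have the following fact.
\begin{enumerate}
\item[$(\dagger)$] Let $P\subseteq\widehat R$ be closed, and let
$\psi\colon P\to\mathbb Z_2$ be continuous, with $\psi(0)=0$ if $0\in P$. Then
there is $u\in R$ such that $\psi(p)=p(u)$ for all $p\in P$.
\end{enumerate}

For a homomorphism $x=(\sigma,p)$ put $T_x=\{t\in T:\sigma(t)\ne0\}$. Let
$\mathcal P_x$ be the Boolean algebra of all $W\subseteq T_x$ with $W=-W$. Its
atoms are the sets $\{t,-t\}$. For $W\in\mathcal P_x$, let $x^W$ be obtained
from $x$ by changing the sign of $\sigma$ on $W$. By \eqref{eq-hom}, the maps
$x^W$ are precisely the homomorphisms with second component $p$.

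\begin{lm}\label{lm-ex-dual}
The alter ego $\ego M_4$ yields a duality.
\end{lm}

\begin{proof}
Let $B=T\times R$ be as above, and let $\phi=(\phi_1,\phi_2)$ be a continuous
$4$-local evaluation on $\Hom(\al B,\al M)$. By Lemma~\ref{lm-local} it suffices
to find $t_0\in T$ and $u_0\in R$ such that
$\phi(\sigma,p)=(\sigma(t_0),p(u_0))$ for all $(\sigma,p)$.

Since $\phi$ is a $2$-local evaluation, $\phi_2(\sigma,p)$ depends only on $p$,
and it is $0$ when $p=0$. The map $(\sigma,p)\mapsto p$ is a quotient map of
compact Hausdorff spaces onto a closed subset of $\widehat R$. So $(\dagger)$
provides $u_0$.

Suppose that $\phi_1$ is identically $0$. Then there is no homomorphism
$(\sigma,0)$, because $\phi_1(\sigma,0)$ would be a value of $\sigma$. Hence
some $t_0\in T$ satisfies $t_0=-t_0$, and every $\sigma$ vanishes at $t_0$.

Suppose instead that $\phi_1(x)\ne0$ for some $x=(\sigma,p)$. Put
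\[
\mathcal U=\{W\in\mathcal P_x:\phi_1(x^W)\ne\phi_1(x)\}.
\]
Given $W_1,W_2,W_3\in\mathcal P_x$, choose $(t,u)\in B$ such that $\phi$ agrees
with evaluation at $(t,u)$ on $x,x^{W_1},x^{W_2},x^{W_3}$. Then $t\in T_x$, and
$W_i\in\mathcal U$ if and only if $t\in W_i$. Applying this to complements and
intersections shows that $\mathcal U$ is an ultrafilter of $\mathcal P_x$.

By continuity at $x$, there is a finite $W_0\in\mathcal P_x$ such that
$\phi(x^W)=\phi(x)$ whenever $W\cap W_0=\emptyset$. Thus
$T_x\setminus W_0\notin\mathcal U$, so $W_0\in\mathcal U$, and $\mathcal U$
contains an atom $W=\{t_0,-t_0\}$. Choose the sign of $t_0$ so that
$\sigma(t_0)=\phi_1(x)$. For any homomorphism $y$, there is $(t,u)\in B$ such
that $\phi$ agrees with evaluation at $(t,u)$ on $x,x^W,y$. The first two points
force $t\in W$ and $\sigma(t)=\sigma(t_0)$, so $t=t_0$. Hence $\phi_1(y)$ is the
value at $t_0$ of the first component of $y$, as required.
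\end{proof}

\begin{lm}\label{lm-ex-families}
Let $X$ be a $4$-family on $\al B$, where $B=T\times R$. Then either
$X=\Hom(\al B,\al M)$, or $X$ is the set of all homomorphisms $(\sigma,p)$ with
$p\ne0$.
\end{lm}

\begin{proof}
Let $x=(\sigma,p)\in X$. We show that $X$ contains every homomorphism with
second component $p$. Put $\mathcal P=\{W\in\mathcal P_x:x^W\in X\}$. Whether an
element $t$ belongs to $W$ is determined by the values of $x$ and $x^W$ at
$(t,0)$. Therefore the kernels of $x^{T_x\setminus W}$ and $x^{W\cap W'}$
contain $\ker x\cap\ker x^W\cap\ker x^{W'}$. It follows that $\mathcal P$ is a
Boolean subalgebra of $\mathcal P_x$.

This subalgebra separates the atoms of $\mathcal P_x$. Indeed, let
$t,t'\in T_x$ with $t'\ne\pm t$. Replacing $t'$ by $-t'$ if necessary, assume
that $\sigma(t)=\sigma(t')$. Since $X$ separates points, there is
$y=(\tau,p')\in X$ with $\tau(t)\ne\tau(t')$. The set
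\[
W=\{s\in T_x:\sigma(s)\tau(s)=\sigma(t)\tau(t)\}
\]
lies in $\mathcal P_x$ and contains $t$ but not $t'$. The kernel of $x^W$
contains $\ker x\cap\ker y$, so $W\in\mathcal P$.

Consequently each $W\in\mathcal P_x$ agrees, on any given finite subset of $T$,
with a member of $\mathcal P$. As $X$ is closed, $x^W\in X$.

It remains to show that every nonzero $p_0\in\widehat R$ belongs to the closed
set $P$ of second components of members of $X$. If $p_0\notin P$, then
$(\dagger)$, applied to $P\cup\{p_0\}$, gives $u\in R$ with $p_0(u)=1$ and
$p(u)=0$ for all $p\in P$. Then $u\ne0$, but $X$ does not separate $(t,u)$ from
$(t,0)$. This is impossible.
\end{proof}

\begin{lm}\label{lm-ex-full}
The alter ego $\ego M_4$ yields a full duality.
\end{lm}

\begin{proof}
By Lemmas~\ref{lm-family}(1) and~\ref{lm-ex-dual}, we need only show that a
$4$-family $X\ne\Hom(\al B,\al M)$ is isomorphic to $\Hom(\al B^+,\al M)$ for
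some $\al B^+\in\var Q$. Since $X$ separates points, we may represent $\al B$
as a subalgebra $T\times R$ of $\al M^X$, with the members of $X$ as the
coordinate projections. By Lemma~\ref{lm-ex-families}, $X$ consists of the
homomorphisms $(\sigma,p)$ with $p\ne0$.

The second components of the members of $X$ form a closed set that avoids $0$.
By $(\dagger)$, the ring $R$ contains the constant tuple $\mathbf 1$. Let
$\mathbf o\in\{-1,0,1\}^X$ be the zero tuple. Then $z(\mathbf o)=\mathbf 1$, so
\[
B^+=(T\cup\{\mathbf o\})\times R
\]
is the universe of a subalgebra of $\al M^X$. An odd map must send $\mathbf o$
to $0$. By \eqref{eq-hom}, a homomorphism $(\sigma,p)$ of $\al B$ extends to
$\al B^+$ if and only if $p(\mathbf 1)=1$, that is, if and only if $p\ne0$. The
extension is unique. So restriction is a continuous bijection
$\Hom(\al B^+,\al M)\to X$, and hence a homeomorphism. It preserves the
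relations and operations of $\ego M_4$.

To see that it is an isomorphism, we must check that it reflects compatible
relations of arity at most $4$; these include the domains of the operations.
Let $x_i=(\sigma_i,p_i)\in X$ for $1\le i\le n\le4$. We claim that
$\sigma_1,\dots,\sigma_n$ have a common zero $t\in T$. If not, let $\sigma(t)$
be the first nonzero entry of $(\sigma_1(t),\dots,\sigma_n(t))$. Then $\sigma$
is odd and nowhere zero, so $(\sigma,0)$ is a homomorphism with $4$-open kernel.
It would belong to $X$, which is false.

For a common zero $t$ and any $u\in R$, the extensions of $x_1,\dots,x_n$ take
the same values at $(\mathbf o,u)$ as at $(t,u)$. Thus $\al B$ and $\al B^+$
have the same image in $\al M^n$. It follows that $x_1,\dots,x_n$ satisfy the
same compatible relations as their extensions.
\end{proof}

\begin{lm}\label{lm-ex-not-strong}
The algebra $\al M$ is not strongly dualizable.
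\end{lm}

\begin{proof}
Let $R\le\mathbb Z_2^\omega$ be the ring of eventually constant sequences. Let
$T=\{\pm e_i:i\in\omega\}$, where $e_i$ has entry $1$ in position $i$ and entry
$0$ elsewhere. Then $B=T\times R$ is the universe of a subalgebra of
$\al M^\omega$. Put
\[
X=\{(\sigma,p)\in\Hom(\al B,\al M):p(\mathbf 1)=1\}.
\]
This set is closed. It contains the coordinate projections, so it separates
points. It is not all of $\Hom(\al B,\al M)$, since no $t\in T$ satisfies
$t=-t$.

Let $(\sigma,p)\in X$. For $i\ne j$ we have
$z(e_i)+z(e_j)+z(e_i)z(e_j)=\mathbf 1$, so $p$ cannot vanish on both $z(e_i)$
and $z(e_j)$. By \eqref{eq-hom}, $\sigma(e_i)\ne0$ for at most one $i$. Hence
any finitely many members of $X$ all identify $(e_i,0)$ with $(-e_i,0)$ for some
$i$. If $(\tau,p')$ is a homomorphism with $\omega$-open kernel, it follows that
$\tau(e_i)=0$ for some $i$. Then $p'(z(e_i))=1$, so $p'(\mathbf 1)=1$ and
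$(\tau,p')\in X$. Thus $X$ is an $\omega$-family, and
Lemma~\ref{lm-family}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-example}]
In view of Lemmas~\ref{lm-ex-full} and~\ref{lm-ex-not-strong}, only residual
smallness remains to be proved. Congruences that are compatible with $*$ are
product congruences. So every algebra in the variety generated by $\al M$ has
the form $T\times R$, with operations given by the same formulas as those of
$\al M$. Here $T$ is a set with an involution $t\mapsto-t$, the ring $R$ is
Boolean, and $z\colon T\to R$ satisfies $z(-t)=z(t)$.

Two elements with different second components are separated by the kernel of
$(t,u)\mapsto(p(z(t)),p(u))$ for some $p\in\widehat R$. This kernel is a
congruence of index at most $4$. Two elements with first components $t\ne t'$
are separated by the congruence that collapses $R$ and collapses
$T\setminus\{t,-t\}$, which has index at most $3$. Hence the subdirectly
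irreducible algebras in the variety have at most four elements.
\end{proof}

\section{Applications}\label{appl}

Since strong dualities are full, Theorem~\ref{thm-main} has the following
immediate consequence.

\begin{cor}\label{cor-equiv}
For finite algebras in residually small congruence modular varieties,
dualizability, full dualizability and strong dualizability are equivalent.
\end{cor}

To obtain concrete instances we use the sufficient condition for dualizability
from \cite{ks}. It concerns algebras with a parallelogram term, a common
generalization of Maltsev terms and near unanimity terms. The algebra $\al A$
satisfies the \emph{split centralizer condition} if the following holds for
every $\al B\le\al A$ and every meet irreducible $\delta\in\Con(\al B)$ whose
upper cover $\theta$ satisfies $[\theta,\theta]\le\delta$. There are congruences
$\alpha,\beta,\kappa$ of $\al B$ such that
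\[
\al B/\kappa\in\var Q,\quad\beta\le\delta,\quad\alpha\wedge\beta=\kappa,\quad
\alpha\vee\beta=(\delta:\theta),\quad[\alpha,\alpha]\le\kappa,
\]
where $(\delta:\theta)$ is the largest congruence $\nu$ with
$[\nu,\theta]\le\delta$.

\begin{thm}[From {\cite[Sections~2 and~5]{ks}}]\label{thm-ks}
Let $\al A$ be a finite algebra with a parallelogram term that satisfies the
split centralizer condition. Then $\al A$ generates a residually small
congruence modular variety, and some finite set of compatible relations yields
a duality for $\al A$.
\end{thm}

The last assertion is the bound on arities proved in \cite[Section~5]{ks},
combined with the compactness theorem of Willard~\cite{willard} and
Z\'adori~\cite{zadori}.

\begin{cor}\label{cor-scc}
Every finite algebra with a parallelogram term that satisfies the split
centralizer condition is strongly dualized by an alter ego of finite type.
\end{cor}

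\begin{proof}
Apply Theorem~\ref{thm-main} to the alter ego given by Theorem~\ref{thm-ks}.
There are only finitely many algebraic operations of arity at most $k$.
\end{proof}

\begin{cor}\label{cor-list}
Each of the following finite algebras is strongly dualized by an alter ego of
finite type:
\begin{enumerate}
\item[{\rm(1)}] an algebra with a near unanimity term {\rm(see \cite{quest})};
\item[{\rm(2)}] an abelian algebra in a congruence modular variety
{\rm(see \cite{bgs})};
\item[{\rm(3)}] an algebra in a directly representable variety;
\item[{\rm(4)}] a ring, or an algebra over a commutative unital ring, that
lies in a residually small variety.
\end{enumerate}
\end{cor}

\begin{proof}
The hypotheses of Corollary~\ref{cor-scc} are verified for these algebras in
\cite[Section~6]{ks}.
\end{proof}

\begin{cor}\label{cor-groups}
The following are equivalent for a finite group $\al G$:
\begin{enumerate}
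\item[{\rm(a)}] $\al G$ is strongly dualized by an alter ego of finite type,
\item[{\rm(b)}] $\al G$ is fully dualizable,
\item[{\rm(c)}] $\al G$ is dualizable,
\item[{\rm(d)}] the Sylow subgroups of $\al G$ are abelian.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (a)~$\Rightarrow$~(b)~$\Rightarrow$~(c) hold for all finite
algebras, and (c)~$\Rightarrow$~(d) is a theorem of Quackenbush and
Szab\'o~\cite{qs-nilpotent}. If (d) holds, then $\al G$ satisfies the split
centralizer condition. This is deduced in \cite[Section~6]{ks} from a result of
Nickodemus~\cite{nickodemus}, who proved (d)~$\Rightarrow$~(c). Groups have a
Maltsev term, so (a) follows from Corollary~\ref{cor-scc}.
\end{proof}

One case is left open. Bentz and Mayr~\cite{bentz-mayr} constructed a
dualizable nilpotent Maltsev algebra that is not abelian. It fails (C1), so
there are dualizable algebras in congruence modular varieties to which
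Theorem~\ref{thm-main} does not apply. Residual smallness entered our proof only
through Lemma~\ref{lm-pointwise}. We do not know whether dualizability by itself
provides an adequate substitute for that lemma.

\end{document}
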